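\documentclass{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[hmargin=3cm,vmargin=3cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\Oh}{\mathcal{O}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dist}{\operatorname{dist}}
\def\defn#1{{\bfseries\itshape #1}}

\begin{document}
\title{Braids of the $N$-body problem by cabling resonant\\ and degenerate central configurations}
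\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{center}
\begin{minipage}{14cm}
\small\textbf{Abstract.} We construct relative periodic solutions of the $N$-body problem in which any number of bodies of a central configuration are replaced by small clusters, each rotating rapidly near a central configuration of its own. The result holds for all masses, in every even dimension, and for every force $r^{-\alpha}$ with $\alpha\ge1$, Newton's included. No symmetry is assumed, and non-degeneracy is weakened to the non-vanishing of a local cohomology. If there is one cluster, or if all clusters turn at the same rate in either direction, no condition on resonances is needed. A four-body example shows that the cohomological hypothesis cannot be dropped. The proof combines a Lyapunov-Schmidt reduction, an inequality for the angular momentum, resolution of singularities and the Conley index.
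\end{minipage}
\end{center}

\section{Introduction}

A periodic solution of the planar $N$-body problem draws a braid in space-time. Moore \cite{Mo93} found many such braids numerically, among them the figure-eight, whose existence was later proved in \cite{ChMo}. He also considered \defn{cabling}, the operation that replaces a strand by a thin braid. In dynamical terms, a body is replaced by a tight cluster that rotates quickly. Fontaine and Garc\'ia-Azpeitia \cite{FG1,FG2} proved that central configurations can be cabled under assumptions of symmetry, non-degeneracy and non-resonance. The aim of this paper is to find out which of these assumptions are needed.

Let $E=\R^{2d}$ carry an orthogonal complex structure $\J$, and let $\alpha\geq1$. We divide $N$ bodies into $n\ge2$ clusters. The $j$th cluster has $k_j$ bodies, with masses $m_{j,k}>0$ and total mass $M_j$. We suppose that $k_j\ge2$ for $1\le j\le n_0$ and $k_j=1$ for $j>n_0$. The equations of motion are
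\begin{equation}\label{NBP}
\ddot q_{j,k}=-\sum_{(i,l)\ne(j,k)}m_{i,l}\,\frac{q_{j,k}-q_{i,l}}{|q_{j,k}-q_{i,l}|^{\alpha+1}} .
\end{equation}
Gravitation is the case $\alpha=2$, and $\alpha=d=1$ is a model for steady vortex filaments. We look for solutions
\begin{equation}\label{ansatz}
q_{j,k}(t)=e^{t\J}\big(u_j(\nu t)+\eps\,x_{j,k}(\nu t)\big),\qquad \eps=\nu^{-2/(\alpha+1)},
\end{equation}
where $\nu>0$ is large and the paths $u=(u_j)_j$ and $x_j=(x_{j,k})_k$ are $2\pi$-periodic with center of mass at the origin. They are called \defn{carousel solutions} in \cite{FG2}.

We call a compact isolated set of central configurations \emph{essential} if it has non-trivial local cohomology as a critical set of the amended potential (Definition \ref{def:essential}). The orbit of a non-degenerate configuration is essential, and so is the set of minimisers, whatever the masses. Our \textbf{main result} (Theorem \ref{main}) starts from an essential set $K_0$ for the masses $M_1,\dots,M_n$ and an essential set $K_j$ for each cluster. It gives, for all large $\nu$, a solution \eqref{ansatz} with
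\begin{equation}\label{shape}
u(s)=a_0+o(1),\qquad x_j(s)=|p_j|^{-2/(\alpha+1)}e^{p_js\J}a_j+o(1),\qquad a_j\in K_j .
\end{equation}
Here $p_j$ is a non-zero integer, positive for a prograde cluster and negative for a retrograde one. The values $p_j=\pm1$ are \emph{always} allowed, and they are the only ones needed when there is one cluster. Other values are subject to a sign condition on subharmonic modes (Definition \ref{def:adm}), which collinear configurations satisfy for every $p_j$. In the plane we obtain $n_0$ solutions that are distinct modulo rotations and time translations, and a cluster may also follow any non-degenerate periodic solution. Rational values of $\nu$ give braids (Corollary \ref{braids}).

It is natural to ask whether the hypothesis on $K_0$ can be removed as well. It cannot. Theorem \ref{counter} exhibits an isolated central configuration of four gravitating bodies, one of which cannot be replaced by a pair or by any other rigidly rotating cluster.

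Solutions with one tight pair go back to the lunar theory of Hill, Moulton and Siegel. Crandall \cite{Cr} treated four bodies. Meyer \cite{Me} replaced one body of a non-degenerate planar central configuration by a pair, for $\alpha=2$. The main theorem of \cite{FG1} does this for $\alpha\ge1$ and $d\geq1$, with restrictions. For $\alpha=2$ and $d=1$ the body must be the center of a symmetric configuration, and for $d\ge2$ the configuration must lie in a complex hyperplane orthogonal to the pair. Corollary \ref{pair} removes both restrictions and weakens the non-degeneracy.

The strongest earlier result that we know of is in \cite{FG2}. It allows several clusters in the plane, provided that $a_0$ is non-degenerate and the $p_j$-fold rotation of each $a_j$ is a non-degenerate periodic solution. This never holds for $\alpha=2$, because of the elliptic homographic motions. For gravitation, \cite{FG2} therefore treats only one cluster, placed at a center of symmetry and subject to a further spectral condition. The general gravitational case and the case of higher dimensions are left open there, and Theorem \ref{main} covers both. For instance, all three bodies of a Newtonian Lagrange triangle can be replaced by Lagrange triangles, for any nine masses. Related constructions for point vortices and for planets with satellites are in \cite{Ge} and \cite{Ku}.

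We take the form \eqref{ansatz} and the splitting of the action from \cite{FG1,FG2}. A cluster feels the rotation of the frame at order $\mu=1/\nu$, through its angular momentum, and it feels the other bodies only at order $\mu^2$. As in the classical lunar problem, the first effect should break the resonances. The difficulty is that nothing is known about the set of resonant periodic solutions of a general cluster, so there is no operator to invert. We proceed in three steps.
\begin{enumerate}
\item Among periodic solutions with a given action, the relative equilibria are isolated extrema of the angular momentum. This rests on Wirtinger's inequality, which was used in \cite{ChDe} to identify minimisers of the action.
\item Analyticity turns this qualitative fact into a lower bound of order $\mu$ for the gradient of the action. The bound dominates the coupling.
\item The Conley index of the resulting neighbourhood is non-zero, by Smith theory.
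\end{enumerate}
Conley indices have been used at degenerate equilibria before, for example in \cite{PRS}, and the persistence of minimisers in a slowly rotating frame is studied in \cite{LXZ}.

Two questions remain open. We do not know whether the sign condition for $|p_j|\ge2$ is necessary, and our counterexample concerns $K_0$ and not the sets $K_j$ of the clusters.

Section 2 contains the variational setting and the hypotheses. Section 3 reduces the problem to finite dimension, and Section 4 finds critical points of the reduced functional. Section 5 gives the solutions, the braids and the counterexample.

\section{Problem setting}

Given positive masses $m_k$, let $\E$ be the space of configurations $y=(y_k)$ in $E$ with $\sum m_ky_k=0$. Norms and gradients on $\E$ refer to the inner product $\sum m_k\langle y_k,y'_k\rangle$, and $\J$ acts diagonally. Put $\phi(r)=r^{1-\alpha}/(\alpha-1)$ if $\alpha>1$ and $\phi(r)=-\ln r$ if $\alpha=1$. The potential and the \defn{amended potential} are
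\[
U(y)=\sum_{k<l}m_km_l\,\phi(|y_k-y_l|),\qquad V(y)=\tfrac12|y|^2+U(y).
\]
Newton's equations read $\ddot y=\nabla U(y)$. A \defn{central configuration} is a critical point $a$ of $V$; equivalently, $e^{t\J}a$ is a solution.

The symbol $\int$ denotes the mean value over $\mathbb S^1=\R/2\pi\Z$. On the collision-free loops of $X=H^1(\mathbb S^1,\E)$ we have the action and the mean angular momentum,
\[
\A(x)=\int\tfrac12|\dot x|^2+U(x),\qquad \C(x)=\int\langle\dot x,\J x\rangle .
\]
Both are real analytic. They are invariant under the torus $\T^2$, which acts by $x\mapsto e^{\theta\J}x(\cdot+\theta')$. The critical points of $\A$ are the $2\pi$-periodic solutions. For such a solution, integration by parts gives $\int|\dot x|^2=-\int\langle\nabla U(x),x\rangle$. Hence
\begin{equation}\label{virial}
\int|\dot x|^2=\frac{2(\alpha-1)}{\alpha+1}\,\A(x)\quad(\alpha>1),\qquad \int|\dot x|^2=\sum_{k<l}m_km_l\quad(\alpha=1).
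\end{equation}
In both cases the action determines $\int|\dot x|^2$.

A subscript $0$ on $\E,U,V,X,\A$ refers to the masses $M_1,\dots,M_n$. A subscript $j\in\{1,\dots,n_0\}$ refers to the masses of the $j$th cluster.

\subsection{Jacobi-like coordinates and scaling}

Set $\mu=1/\nu$, so that $\mu^2=\eps^{\alpha+1}\le\eps^2$ for $\nu\geq1$. Write $x=(x_1,\dots,x_{n_0})$, and put $x_{j,1}=0$ for $j>n_0$. Define $R$ by
\[
\eps^2R(\eps,u,x)=\sum_{i<j}\sum_{l,k}m_{i,l}m_{j,k}\Big(\phi\big(|u_i-u_j+\eps(x_{i,l}-x_{j,k})|\big)-\phi(|u_i-u_j|)\Big).
\]
The right side has no term linear in $\eps$, since $\sum_km_{j,k}x_{j,k}=0$. So $R$ is analytic up to $\eps=0$, as long as $u$ has no collision.

\begin{proposition}
The path \eqref{ansatz} solves \eqref{NBP} if and only if $(u,x)$ is a critical point of the $\T^2$-invariant functional
\[
\mathcal S_\nu=\int\Big[\tfrac12|(\nu\partial_s+\J)u|^2+U_0(u)\Big]+\eps^{1-\alpha}\sum_{j=1}^{n_0}\Big[\A_j(x_j)+\mu\,\C(x_j)+\frac{\mu^2}2\int|x_j|^2\Big]+\eps^2\int R(\eps,u,x).
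\]
Its Euler-Lagrange equations are
\begin{align}
-(\partial_s+\mu\J)^2u+\mu^2\big(\nabla U_0(u)+\eps^2\nabla_uR\big)&=0,\label{ELu}\\
-(\partial_s+\mu\J)^2x_j+\nabla U_j(x_j)+\mu^2\nabla_{x_j}R&=0.\label{ELx}
\end{align}
\end{proposition}

\begin{proof}
Substitute \eqref{ansatz} in the Lagrangian of \eqref{NBP}, restricted to configurations with center of mass at the origin. The mixed terms of the kinetic energy cancel. The $j$th cluster contributes $\frac12\nu^2\eps^2|(\partial_s+\mu\J)x_j|^2+U_j(\eps x_j)$. We have $\nu^2\eps^2=\eps^{1-\alpha}$, and $U_j(\eps x_j)=\eps^{1-\alpha}U_j(x_j)$ up to an additive constant. This gives $\mathcal S_\nu$. Multiplying its first variations by $\mu^2$ and $\eps^{\alpha-1}$ gives \eqref{ELu} and \eqref{ELx}.
\end{proof}

\subsection{Analytic and topological tools}

We use the following consequence of the gradient inequality of {\L}ojasiewicz (see also \cite{SS}).
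\begin{itemize}
\item[\textbf{(L)}] A real analytic function of finitely many variables has finitely many critical values on each compact subset of its domain.
\end{itemize}

Let $\xi$ be a smooth vector field on an open subset $O$ of a Euclidean space. A compact set $\N\subset O$ is \emph{isolating} if no complete orbit contained in $\N$ meets $\partial\N$. In that case $CH(\N,\xi)$ denotes the \v Cech cohomology, with coefficients in $\Z_2$, of an index pair in $\N$. It is a module over $H^*(O)$. It depends on $\N$ only through the union of the complete orbits in $\N$, and it vanishes if there are none. It does not change when $\xi$ is multiplied by a positive constant. We need four standard properties \cite{Co,Fl}.
\begin{itemize}
\item[\textbf{(I1)}] In a continuous family $\xi_\tau$, the set of parameters for which $\N$ is isolating is open. The module $CH(\N,\xi_\tau)$ is constant along any interval in this set.
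\item[\textbf{(I2)}] A product of index pairs is an index pair for the product flow. If a compact group acts orthogonally and preserves $\N$ and $\xi$, there is an invariant index pair.
\item[\textbf{(I3)}] Suppose that this group is cyclic of order a power of $2$, with fixed subspace $Y$. If $CH(\N\cap Y,\xi|_Y)\ne0$, then $CH(\N,\xi)\neq0$.
\item[\textbf{(I4)}] Suppose that $\xi$ is a gradient for some metric, and that its zeros in $\N$ form $r$ disjoint compact connected manifolds. If $\zeta_i\in H^*(O)$ vanishes on the $i$th manifold, then $\zeta_1\cdots\zeta_r$ annihilates $CH(\N,\xi)$.
\end{itemize}
Property (I3) is Smith's inequality \cite[Ch.~III, \S7]{Br} applied to an invariant index pair, whose fixed part is an index pair in $Y$. For (I4), filter an index pair by index pairs of the $r$ manifolds. The class $\zeta_i$ annihilates the cohomology of the $i$th of these, and the exact sequences of the filtration give the claim.

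\subsection{Hypotheses on the central configurations}

\begin{definition}\label{def:essential}
A \defn{central set} is a non-empty compact set $K$ of central configurations such that $V$ is constant on $K$ and some neighbourhood of $K$ contains no other central configuration. It is \defn{essential} if $CH(\N,-\nabla V)\ne0$ for the small compact neighbourhoods $\N$ of $K$.
\end{definition}

These neighbourhoods are isolating, because a complete orbit in $\N$ goes from $K$ to $K$ and is therefore stationary. A central set is open and closed in the critical set of $V$, so it is invariant under $SO(E)$. There are two basic examples of essential sets.
\begin{itemize}
\item Call $a$ \defn{non-degenerate} if $\ker\nabla^2V(a)$ is the tangent space to the orbit $SO(E)a$. The condition of the same name in \cite{FG1} implies this. The orbit is then essential, since its index is the cohomology of a Thom space.
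\item The function $V$ tends to $+\infty$ at collisions and at infinity, so its absolute minimisers form a non-empty compact set. This is a central set by (L). It is an attractor of $-\nabla V$, so its index is non-zero in degree $0$.
\end{itemize}

In the rotating frame, the linearisation along $e^{\tau\J}a$ is
\begin{equation}\label{lin}
(\partial_\tau+\J)^2v=\nabla^2U(a)v .
\end{equation}
For $\lambda>0$ and $\xi\in\E\otimes\mathbb C$, the function $\operatorname{Re}(e^{i\lambda\tau}\xi)$ solves \eqref{lin} if and only if $\xi$ is in the kernel of the Hermitian operator
\[
T_a(\lambda)=(\lambda-i\J)^2+\nabla^2U(a).
\]

\begin{definition}\label{def:adm}
An integer $p\ne0$ is \defn{admissible} for a central set $K$ if, for all $a\in K$ and all $\lambda=\ell/|p|$ with $\ell$ an integer and $0<\ell<|p|$, the form $\langle(\lambda-i\J)\xi,\xi\rangle$ is positive definite on $\ker T_a(\lambda)$.
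\end{definition}

This form is the Krein form of the mode. The condition is empty for $p=\pm1$. It holds if the kernels are trivial, and so it holds under the $2\pi p$-nondegeneracy of \cite{FG2}. If $d=1$ and $K$ is one orbit, then $\det T_a$ has finitely many roots. In that case the inadmissible $p$ are all multiples of finitely many integers greater than $1$.

From now on we fix an essential set $K_0\subset\E_0$. For each cluster we fix a set $\Lambda_j\subset X_j$ of $2\pi$-periodic solutions, of one of the following two types.
\begin{itemize}
\item[\textbf{(A)}] $\Lambda_j=\{\rho_je^{p_js\J}a: a\in K_j\}$, where $K_j$ is essential, $p_j$ is admissible for $K_j$, and $\rho_j=|p_j|^{-2/(\alpha+1)}$.
\item[\textbf{(B)}] $d=1$, and $\Lambda_j$ is a $\T^2$-orbit which is a non-degenerate critical manifold of $\A_j$. In this case $p_j$ denotes the winding number of $x_{j,1}-x_{j,2}$.
\end{itemize}
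In both cases $\Lambda_j$ is compact and $\T^2$-invariant, and $\A_j$ and $\C$ are constant on it. For type (A) the last assertion follows from \eqref{virial}, which shows that $|a|$ is constant on $K_j$.

\section{Lyapunov-Schmidt reduction}

Every loop has a Fourier series $x=\sum_{\ell\in\Z}e^{\ell s\J}\hat x_\ell$ with $\hat x_\ell\in\E$. Let $P$ be the projection onto the modes $|\ell|\le L$. We give the finite dimensional space $PX_j$ the $L^2$ inner product. Put $Z_0=K_0$ and $Z_j=P\Lambda_j$.

\begin{theorem}[Reduction]\label{LS}
If $L\geq\max|p_j|$ is large enough, there are $\T^2$-invariant, collision-free, open neighbourhoods $O_0\subset\E_0$ of $Z_0$ and $O_j\subset PX_j$ of $Z_j$ with the following properties.
\begin{itemize}
\item[(i)] There are analytic equivariant maps $\varphi_j:O_j\to X_j$ with $P\varphi_j(z)=z$ and $\varphi_j(Z_j)=\Lambda_j$. Put
\[
f_j=\A_j\circ\varphi_j,\qquad g_j=\C\circ\varphi_j .
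\]
The map $\varphi_j$ identifies the critical points of $f_j$ with those of $\A_j$ near $\Lambda_j$, and it identifies the kernels of the Hessians.
\item[(ii)] For large $\nu$ there is an analytic, equivariant, injective map $z\mapsto(u,x)$ on $O=O_0\times\dots\times O_{n_0}$, with
\[
u=z_0+\Oh(\mu^2),\qquad x_j=\varphi_j(z_j)+\Oh(\mu)\qquad\text{in }H^1 .
\]
It sends the critical points of $\Psi_\nu(z)=\mathcal S_\nu(u,x)$ to critical points of $\mathcal S_\nu$. Uniformly on $O$,
\begin{equation}\label{grad}
\nabla_{z_0}\Psi_\nu=\nabla V_0(z_0)+\Oh(\eps^2),\qquad
\eps^{\alpha-1}\nabla_{z_j}\Psi_\nu=\nabla f_j(z_j)+\mu\nabla g_j(z_j)+\Oh(\mu^2).
\end{equation}
\end{itemize}
\end{theorem}

\begin{proof}
(i) Choose $\delta$ and $C$ such that the loops within $H^1$-distance $\delta$ of $\Lambda_j$ have no collision and $\|\nabla^2U_j\|\le C$ along them. Take $L$ such that $L^2>C$ and $\|(I-P)x\|_{H^1}<\delta/2$ on $\Lambda_j$. At these loops the Hessian of $\A_j$ on $(I-P)X_j$ is at least $(1-C/L^2)\int|\dot w|^2$, so it is coercive.

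If two points of $\Lambda_j$ have the same projection, then $\A_j$ is strictly convex on the segment between them. Both are critical, so they coincide. Thus $P$ is a homeomorphism from $\Lambda_j$ to $Z_j$. We may now apply the analytic implicit function theorem along the compact set $Z_j$ to the high modes of the Euler-Lagrange equation of $\A_j$. This gives $\varphi_j$, which is equivariant by uniqueness. The other assertions of (i) are the usual properties of a Lyapunov-Schmidt reduction.

The same argument applies to $\A_j+\mu\C$ for small $\mu$. It gives a map $\varphi_j(z,\mu)$ and a reduced function $\Phi_j(z,\mu)$, both analytic in $(z,\mu)$. Since $\A_j$ is critical at $\varphi_j(z)$ in the direction of the high modes, we have $\partial_\mu\Phi_j(z,0)=g_j(z)$. Hence
\begin{equation}\label{Phi}
\nabla_z\Phi_j=\nabla f_j+\mu\nabla g_j+\Oh(\mu^2).
\end{equation}

(ii) Write $u=z_0+w_0$ with $\int w_0=0$, and $x_j=z_j+w_j$ with $Pw_j=0$. Consider the non-constant modes of \eqref{ELu} and the high modes of \eqref{ELx} as equations in $H^{-1}$ for the unknowns $w_0,\dots,w_{n_0}$. Treat $\mu$ and $\eps$ as independent parameters. At $\mu=\eps=0$ the system is solved by $w_0=0$ and $x_j=\varphi_j(z_j)$. Its linearisation there is block diagonal and invertible, the first block being $-\partial_s^2$ on functions of mean zero. After shrinking the sets $O_j$, we obtain a solution for all $z\in O$ and all small $\mu,\eps$.

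The pair $w_0=0$, $x_j=\varphi_j(z_j,\mu)$ solves the same system up to an error $\Oh(\mu^2)$. Therefore
\[
u=z_0+\Oh(\mu^2),\qquad x_j=\varphi_j(z_j,\mu)+\Oh(\mu^2).
\]
Now let $\mu$ and $\eps$ be the given functions of $\nu$. The gradient of $\Psi_\nu$ consists of the remaining modes of the first variation of $\mathcal S_\nu$. Thus $\nabla_{z_0}\Psi_\nu=\int(u+\nabla U_0(u)+\eps^2\nabla_uR)$, which gives the first formula in \eqref{grad}. Likewise $\eps^{\alpha-1}\nabla_{z_j}\Psi_\nu$ is the projection by $P$ of the left side of \eqref{ELx}. This equals $\nabla_z\Phi_j(z_j,\mu)+\Oh(\mu^2)$, and \eqref{Phi} gives the second formula.
\end{proof}

\section{Critical points of the reduced functional}

The critical set of $f_j$ is in general larger than $Z_j$, and it may be singular. We show that the term $\mu g_j$ selects $Z_j$ from it.

\subsection{Angular momentum near a relative equilibrium}

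In this subsection we consider one cluster and omit the index $j$.

\begin{lemma}\label{circles}
If $x(s)=c+e^{ps\J}b$, with $b,c\in\E$ and $p\ne0$, is a collision-free solution of $\ddot x=\nabla U(x)$, then $c=0$.
\end{lemma}

\begin{proof}
The kinetic energy is constant, so $U(x(s))$ is constant too. The mutual distances satisfy
\[
r_{kl}^2=A_{kl}-B_{kl}\cos(ps-\theta_{kl}),\qquad 0\le B_{kl}<A_{kl}.
\]
Suppose that some $B_{kl}$ is positive. Let $1/\cosh\sigma$, with $\sigma>0$, be the largest ratio $B_{kl}/A_{kl}$, and let $\theta$ be the phase of a pair that attains it. Along the segment $ps=\theta+i\tau$, $0\le\tau<\sigma$, we have
\[
\operatorname{Re}r_{kl}^2=A_{kl}-B_{kl}\cos(\theta-\theta_{kl})\cosh\tau>0 .
\]
So $U(x(s))$ continues analytically along this segment and stays constant.

Let $\tau\to\sigma$. For the pairs with maximal ratio and phase $\theta$, the number $r_{kl}^2$ is real and decreases to $0$. Their terms in $U$ tend to $+\infty$. For every other pair, $\operatorname{Re}r_{kl}^2$ has a positive limit and the term stays bounded. This is a contradiction.

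Hence all the $r_{kl}$ are constant. Take the inner product of the equation with $c$ and average over a period. This gives $\sum_{k<l}m_km_lr_{kl}^{-\alpha-1}|c_k-c_l|^2=0$. So all the $c_k$ are equal, and $c=0$.
\end{proof}

\begin{proposition}\label{isolated}
Every $2\pi$-periodic solution that is close enough to $\Lambda$, and has the same values of $\A$ and $\C$ as $\Lambda$, belongs to $\Lambda$.
\end{proposition}

\begin{proof}
For type (B), the set $\Lambda$ is isolated among all periodic solutions. For type (A), consider the quadratic form
\begin{equation}\label{Q}
\Q(x)=\int|\dot x|^2-p\,\C(x)=\sum_{\ell\in\Z}\ell(\ell-p)|\hat x_\ell|^2 .
\end{equation}
It vanishes on $\Lambda$. Let $x^h$ be a sequence of solutions with the same $\A$ and $\C$ as $\Lambda$, converging to $x=\rho e^{ps\J}a\in\Lambda$. By \eqref{virial} we have $\Q(x^h)=0$. We must show that $x^h\in\Lambda$ for large $h$.

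Let $\Pi$ be the projection onto the modes $\ell\notin p\Z$. Write $x^h=y^h+w^h$ with $w^h=\Pi x^h$. Since $\ell(\ell-p)\geq0$ for $\ell\in p\Z$, we have $\Q(y^h)\ge0$, and therefore $\Q(w^h)\le0$. We claim that $w^h=0$ for large $h$. For $p=\pm1$ there is nothing to prove.

Suppose that $w^h\ne0$ along a subsequence. The loop $y^h$ has period $2\pi/|p|$, so $\Pi\nabla U(y^h)=0$ and
\[
\ddot w^h=\Pi\big(\nabla U(y^h+w^h)-\nabla U(y^h)\big).
\]
Thus $w^h/\|w^h\|_{H^1}$ is bounded in $H^2$. A subsequence converges in $H^1$ to some $w\neq0$ with $\Pi w=w$ and $\Q(w)\le0$. Multiplication by $\nabla^2U(x)$ commutes with $\Pi$, so $\ddot w=\nabla^2U(x)w$.

Put $w(s)=e^{ps\J}v(ps)$. Then $v$ solves \eqref{lin}, and its frequencies lie in $\frac1p\Z\setminus\Z$. Write $v(\tau)=\sum_{\lambda>0}\operatorname{Re}(e^{i\lambda\tau}\xi_\lambda)$ with $T_a(\lambda)\xi_\lambda=0$. We obtain
\[
\Q(w)=p^2\int\langle v'+\J v,v'\rangle=\frac{p^2}2\sum_{\lambda>0}\lambda\,\langle(\lambda-i\J)\xi_\lambda,\xi_\lambda\rangle .
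\]
Every term with $\xi_\lambda\ne0$ is positive. For $\lambda>1$ this holds because $i\J$ has norm one, and for $\lambda<1$ because $p$ is admissible. So $\Q(w)>0$, a contradiction. This proves the claim.

For large $h$, the loop $x^h$ therefore has only modes in $p\Z$, and $\Q(x^h)=0$. By \eqref{Q} only the modes $0$ and $p$ occur. Lemma \ref{circles} gives $x^h=e^{ps\J}b^h$. Then $b^h/\rho$ is a central configuration close to $K$, so it lies in $K$.
\end{proof}

\subsection{Uniform estimates}

The next lemma is a form of Thom's condition $a_f$, which was established by Hironaka \cite{Hi}. We derive it from resolution of singularities, in the following form \cite[\S4]{BM}. Let $f$ be a real analytic function on a connected manifold, not identically zero. Then there is a proper surjective analytic map $\pi$ from a manifold onto the domain of $f$ such that $f\circ\pi$ is, in local coordinates, a monomial times a non-vanishing function.

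\begin{lemma}\label{analytic}
Let $f$ and $g$ be real analytic on an open subset of a Euclidean space, and let $B$ be a compact subset of it. There is a finite set $\Sigma\subset\R$ with the following property. Suppose that $z^h\in B$, $z^h\to z$, $f(z)=0$, $\mu_h\to0^+$ and
\[
\mu_h^{-1}\nabla f(z^h)+\nabla g(z^h)\to0 .
\]
Then $f(z^h)/\mu_h\to0$ and $g(z)\in\Sigma$.
\end{lemma}

\begin{proof}
We may assume that the domain is connected. If $f\equiv0$, the lemma follows from (L). Otherwise put $\tilde f=f\circ\pi$ and $\tilde g=g\circ\pi$. Cover $\pi^{-1}(B)$ by finitely many compact sets, each contained in a chart where $\tilde f$ is $\prod y_i^{\kappa_i}$ times a non-vanishing function. Let $\Sigma$ be the set of critical values, attained in these compact sets, of the restrictions of $\tilde g$ to the coordinate subspaces. It is finite by (L).

Lift $z^h$ to a point $y^h$. Every subsequence has a further subsequence that converges, within one of the compact sets, to a point $y$. Along it,
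\begin{equation}\label{lifted}
\mu_h^{-1}\partial_i\tilde f(y^h)+\partial_i\tilde g(y^h)\to0\qquad\text{for all }i .
\end{equation}
The set $I=\{i:\kappa_i>0,\ y_i=0\}$ is not empty, because $\tilde f(y)=0$. Near $y$ we have $\tilde f=\chi\prod_{i\in I}y_i^{\kappa_i}$ with $\chi(y)\ne0$.

For $i\in I$ we have $y_i\,\partial_i\tilde f=(\kappa_i+y_i\,\partial_i\chi/\chi)\tilde f$. Since $\partial_i\tilde f(y^h)/\mu_h$ is bounded and $y_i^h\to0$, it follows that $\tilde f(y^h)/\mu_h\to0$. This proves the first assertion.

For $i\notin I$ we have $\partial_i\tilde f=(\partial_i\chi/\chi)\tilde f$, which is $o(\mu_h)$ at $y^h$. So \eqref{lifted} gives $\partial_i\tilde g(y)=0$. Thus $y$ is a critical point of the restriction of $\tilde g$ to $\{y_i=0,\ i\in I\}$, and $g(z)\in\Sigma$.
\end{proof}

We now normalise the blocks of \eqref{grad}. Put
\[
F_0^\mu=V_0-V_0(Z_0),\qquad F_j^\mu=\frac{f_j-f_j(Z_j)}{\mu}+g_j-g_j(Z_j)\quad(1\le j\le n_0).
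\]

\begin{lemma}\label{PS}
Let $0\le j\le n_0$, and let $\N_j$ be a small enough invariant compact neighbourhood of $Z_j$. For each $\gamma>0$ there is $\delta>0$ such that
\[
0<\mu\le\delta,\quad z\in\N_j,\quad|\nabla F_j^\mu(z)|\le2\delta\qquad\Longrightarrow\qquad \dist(z,Z_j)<\gamma,\quad|F_j^\mu(z)|<\gamma .
\]
\end{lemma}

\begin{proof}
For $j=0$ this follows from the definition of a central set. For $j\geq1$, apply Lemma \ref{analytic} to $f=f_j-f_j(Z_j)$ and $g=g_j-g_j(Z_j)$ on a compact neighbourhood $B$ of $Z_j$. Both functions vanish on $Z_j$. We can therefore take $\N_j\subset B$ so small that $0$ is the only critical value of $f$ on $\N_j$, that $g(\N_j)\cap\Sigma\subset\{0\}$, and that Proposition \ref{isolated} applies on $\varphi_j(\N_j)$.

Suppose that $\mu_h\to0^+$, that $z^h\to z$ in $\N_j$, and that $\nabla F_j^{\mu_h}(z^h)\to0$. Then $\nabla f(z)=0$, so $f(z)=0$. Lemma \ref{analytic} gives $g(z)=0$ and $F_j^{\mu_h}(z^h)\to0$. Thus $\varphi_j(z)$ is a periodic solution with the same $\A_j$ and $\C$ as $\Lambda_j$. By Proposition \ref{isolated}, $z\in Z_j$. The lemma follows by compactness.
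\end{proof}

We fix such neighbourhoods $\N_j$.

\begin{lemma}\label{trap}
For each $r>0$ there is $\delta>0$ with the following property. If $0<\mu\le\delta$ and a $C^1$ curve $z:\R\to\N_j$ satisfies $|\dot z+\nabla F_j^\mu(z)|\le\delta$, then $\dist(z(t),Z_j)<r$ for all $t$.
\end{lemma}

\begin{proof}
Write $F=F_j^\mu$. By Lemma \ref{PS} there is $\kappa>0$ such that, for small $\mu$, we have $|\nabla F|>\kappa$ wherever $\dist(\cdot,Z_j)\ge r/2$. Apply the lemma again, with $\gamma=\kappa r/12$, to obtain $\delta\le\kappa/2$. On the set $G=\{z\in\N_j:|\nabla F|\le2\delta\}$ we then have $|F|<\gamma$ and $\dist(\cdot,Z_j)<r/2$.

Outside $G$ the curve satisfies
\[
\tfrac{d}{dt}F\le-\tfrac12|\nabla F|^2\le-2\delta^2\qquad\text{and}\qquad \tfrac{d}{dt}F\le-\tfrac13|\nabla F|\,|\dot z| .
\]
As $F$ is bounded on $\N_j$, every excursion from $G$ begins and ends at a finite time. During an excursion $F$ decreases, by less than $2\gamma$ in total. An excursion that reaches distance $r$ from $Z_j$ covers a length at least $r/2$ in the region where $|\nabla F|>\kappa$. It makes $F$ decrease by at least $\kappa r/6=2\gamma$, which is impossible.
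\end{proof}

In particular $\N_j$ is isolating for $-\nabla F_j^\mu$ when $\mu$ is small.

\subsection{Existence and number of critical points}

\begin{lemma}\label{index}
If $\N_j$ was chosen small enough, then $CH(\N_j,-\nabla F_j^\mu)\ne0$ for all small $\mu>0$.
\end{lemma}

\begin{proof}
For $j=0$ this is our hypothesis. For $j\ge1$ we may replace $F_j^\mu$ by $f_j+\mu g_j$. For type (B), the set $Z_j$ is a non-degenerate critical manifold of $f_j$. So $CH(\N_j,-\nabla f_j)\ne0$, and (I1) gives the claim.

For type (A), let a circle in $\T^2$ act by $x\mapsto e^{-p_j\theta\J}x(\cdot+\theta)$. It multiplies $\hat x_\ell$ by $e^{(\ell-p_j)\theta\J}$, so its fixed space is $Y=\{e^{p_js\J}b:b\in\E_j\}\subset PX_j$. Take a cyclic subgroup whose order is a power of $2$ greater than $L+|p_j|$. Its fixed space in $PX_j$ is also $Y$.

By equivariance $\varphi_j$ is the identity on $Y\cap O_j$. Therefore
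\[
f_j(\rho_je^{p_js\J}y)=\rho_j^{1-\alpha}V_j(y)+\text{constant}.
\]
Since $K_j$ is essential, $\N_j\cap Y$ is isolating for $-\nabla f_j|_Y$ and has non-zero index. By (I1) the same is true for $-\nabla(f_j+\mu g_j)|_Y$ when $\mu$ is small. The claim now follows from (I3).
\end{proof}

\begin{theorem}\label{crit}
For all large $\nu$, the function $\Psi_\nu$ has a critical point in $\N=\N_0\times\dots\times\N_{n_0}$. If $d=1$, it has at least $n_0$ critical $\T^2$-orbits in $\N$. All its critical points in $\N$ tend to $Z_0\times\dots\times Z_{n_0}$ as $\nu\to\infty$.
\end{theorem}

\begin{proof}
Give $O$ the product metric with weight $1$ on the first factor and weight $\mu\eps^{1-\alpha}$ on the others. By \eqref{grad}, the gradient of $\Psi_\nu$ for this metric has components $\nabla F_j^\mu(z_j)+e_j(z)$, where $e_j\to0$ uniformly as $\nu\to\infty$. Consider the family of flows
\[
\dot z_j=-\nabla F_j^\mu(z_j)-\tau e_j(z),\qquad 0\le j\le n_0,\quad 0\le\tau\le1 .
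\]
Apply Lemma \ref{trap} to each component. It shows that the complete orbits in $\N$ tend to $\prod Z_j$ as $\nu\to\infty$, uniformly in $\tau$. This proves the last assertion, and it shows that $\N$ is isolating for all $\tau$ when $\nu$ is large. By (I1), the index $CH$ at $\tau=1$ is the index of the product flow at $\tau=0$. It is non-zero by (I2), Lemma \ref{index} and the K\"unneth formula. So $\N$ contains a complete orbit of the gradient flow of $\Psi_\nu$, and hence a critical point.

Now let $d=1$. Let $\theta_0(z)\in\mathbb S^1$ be the direction of the vector joining the first two bodies of $z_0$. Let $\theta_j(z)$ be the corresponding direction for the configuration $z_j(0)$. The map $\theta=(\theta_0,\dots,\theta_{n_0}):O\to\T^{n_0+1}$ is equivariant for the torus that rotates each factor separately. The product flow is invariant under this torus, so it has an invariant index pair. This pair is the product of $\T^{n_0+1}$ with its fibre under $\theta$. Consequently $CH$ is a non-zero free module over $H^*(\T^{n_0+1})$.

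The vectors $c\in\Z^{n_0+1}$ with $\sum_{j\ge0}c_j=0$ and $\sum_{j\geq1}c_jp_j=0$ form a direct summand of rank at least $n_0-1$. For such a vector, the map $\sum c_j\theta_j:O\to\mathbb S^1$ has degree zero along the loops in $\N$ generated by rotation and by time translation. These two loops generate a subgroup of finite index in the fundamental group of a $\T^2$-orbit. So the map is null-homotopic on every $\T^2$-orbit in $\N$.

Choose $n_0-1$ vectors from a basis of the summand. They define classes $\zeta_1,\dots,\zeta_{n_0-1}\in H^1(\T^{n_0+1};\Z_2)$ with non-zero product, whose pull-backs vanish on every orbit in $\N$. If there were only $r\le n_0-1$ critical orbits, then $\zeta_1\cdots\zeta_r$ would annihilate $CH$ by (I4). This is impossible in a non-zero free module.
\end{proof}

\section{Solutions of the $N$-body problem}

\subsection{Carousel solutions}

Two solutions are \defn{geometrically distinct} if they are not related by a rotation and a time translation.

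\begin{theorem}\label{main}
Let $\alpha\ge1$ and $d\ge1$, and let the masses $m_{j,k}>0$ be arbitrary. Let $K_0$ be an essential central set for the masses $M_1,\dots,M_n$. For $j=1,\dots,n_0$, let $K_j$ be an essential central set for the masses of the $j$th cluster, and let $p_j$ be $1$, $-1$, or any other integer admissible for $K_j$. Then there is $\nu_0$ such that the following holds for every $\nu>\nu_0$.
\begin{itemize}
\item[(i)] Equations \eqref{NBP} have a solution of the form \eqref{ansatz}--\eqref{shape}. The configurations $a_j\in K_j$ depend on $\nu$, and the remainders tend to $0$ in $H^1$ as $\nu\to\infty$.
\item[(ii)] If $d=1$, there are at least $n_0$ geometrically distinct such solutions.
\end{itemize}
If $d=1$, both statements remain true when any of the clusters is modelled on a non-degenerate $2\pi$-periodic solution, as in \textup{(B)}. For such a cluster the conclusion is $\dist(x_j,\Lambda_j)\to0$.
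\end{theorem}

\begin{proof}
Theorems \ref{LS} and \ref{crit} give the solutions. Rotating \eqref{ansatz} and translating it in time moves $(u,x)$ within its $\T^2$-orbit. So distinct critical orbits give geometrically distinct solutions.
\end{proof}

\begin{remark}
The lower bounds $2$ in \cite{FG1} and $n_0+1$ in \cite{FG2} count solutions modulo rotations only. In that sense the time translates of one solution already form a circle of solutions. Part (ii) gives $n_0$ such circles.
\end{remark}

\subsection{Examples and braid solutions}

For any masses and any ordering of the bodies on a line there is a collinear central configuration, because $V$ is proper on the set of collinear configurations with that ordering.

\begin{lemma}\label{collinear}
Every collinear central configuration is non-degenerate, and every $p\neq0$ is admissible for its orbit.
\end{lemma}

\begin{proof}
Write $a_k=c_k\mathbf e$ with $|\mathbf e|=1$ and $c_1<c_2<\cdots$. On real vectors $y$ with $\sum m_ky_k=0$, define the self-adjoint operator
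\[
(Sy)_k=\sum_{l\ne k}m_l\frac{y_k-y_l}{|c_k-c_l|^{\alpha+1}} .
\]
Then $Sc=c$ and $\nabla^2U(a)=S\otimes((\alpha+1)\mathbf e\mathbf e^t-I)$.

We recall an argument of Conley (see \cite{Pa}). Use the differences $y_{k+1}-y_k$ as coordinates. The entry of $S$ in row $k$ and column $k'>k$ is
\[
\sum_{l>k'}m_l\big(|c_k-c_l|^{-\alpha-1}-|c_{k+1}-c_l|^{-\alpha-1}\big)<0 ,
\]
and the entries with $k'<k$ are negative for the same reason. The eigenvector $c$ has positive coordinates. By the Perron-Frobenius theorem, $1$ is the least eigenvalue of $S$ and it is simple. Hence $\ker\nabla^2V(a)=c\otimes\mathbf e^\perp$, which is the tangent space to the orbit.

The operator $T_a(\lambda)$ splits orthogonally into $\J$-invariant blocks, indexed by the eigenvalues $\sigma\ge1$ of $S$. On the plane spanned by $\mathbf e$ and $\J\mathbf e$, the block has a positive diagonal entry and its determinant is
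\begin{equation}\label{det}
(\lambda^2+1+\alpha\sigma)(\lambda^2+1-\sigma)-4\lambda^2 .
\end{equation}
This is a monic quadratic in $\lambda^2$ whose constant term is at most $0$. So it has positive derivative at a positive root. At such a root one eigenvalue of the block is positive, and the other crosses zero with positive speed. Therefore $T_a'(\lambda)=2(\lambda-i\J)$ is positive on the kernel.

On the orthogonal complement of this plane, the blocks are the scalars $(\lambda\pm1)^2-\sigma$. For $0<\lambda<1$ only $(\lambda+1)^2-\sigma$ can vanish, and on that block $\lambda-i\J=\lambda+1>0$.
\end{proof}

\begin{corollary}[Braid solutions]\label{braids}
Let $d=1$ and $\alpha\ge1$. Fix arbitrary positive masses, arbitrary non-zero integers $p_1,\dots,p_{n_0}$ and an integer $q\ge1$. For every large integer $p$, equations \eqref{NBP} have at least $n_0$ geometrically distinct $2\pi q$-periodic solutions with the following braid. The centers of the $n$ clusters make $q$ full twists, and the bodies of the $j$th cluster make $q+p_jp$ full twists about their center.
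\end{corollary}

\begin{proof}
Apply Theorem \ref{main} with $\nu=p/q$ and with collinear configurations. For large $p$, the remainders in \eqref{shape} can be deformed linearly to zero without collisions.
\end{proof}

The same braids are obtained near any other sets $K_j$ that satisfy the hypotheses of Theorem \ref{main}.

\begin{remark}
Degenerate configurations can be essential. In the plane, an isolated orbit is essential if $\nabla V$ has non-zero Poincar\'e-Hopf index at it in the quotient by rotations. Indeed this index is, up to sign, the Euler characteristic of the Conley index in the quotient. Take $\alpha=2$ and an equilateral triangle of equal masses with a fourth mass at its center. The orbit is isolated by \cite{HM}. The cyclic permutation of the vertices acts on the quotient, and its fixed set near this point is the ray of dilations, on which $V$ has a minimum. So the index is congruent to $1$ modulo $3$. The orbit is thus essential for every value of the central mass, including the degenerate value found by Palmore \cite{Pal}.
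\end{remark}

\subsection{Size of the remainders and the case of a pair}

\begin{proposition}\label{rate}
In Theorem \ref{main}, the remainder in $u$ is $\Oh(\eps^2)$ if $K_0$ is the orbit of a non-degenerate configuration. The remainder in $x_j$ is $\Oh(\mu)$ if $\Lambda_j$ is a non-degenerate critical manifold of $\A_j$, and also if $k_j=2$ and $p_j=\pm1$.
\end{proposition}

\begin{proof}
Near a non-degenerate critical manifold, the distance to the manifold is bounded by a constant times the norm of the gradient. So \eqref{grad} gives the first two statements.

Consider a pair with $p_j=\pm1$, and omit the index $j$. Let $\mathcal Z$ be the set of $2\pi$-periodic solutions near $\Lambda$ that are circular if $\alpha\ne2$, or elliptic if $\alpha=2$. It is a manifold of dimension $4d-3$ in the first case and $4d-1$ in the second.

The kernel of the Hessian of $\A$ at a point of $\Lambda$ has the same dimension. Indeed $\sigma=1$, and \eqref{det} becomes $\lambda^2(\lambda^2+\alpha-3)$. So the plane of the motion contributes one dimension at $\lambda=0$, and two more at $\lambda=\pm1$ if $\alpha=2$. In the normal directions the linearised equation is $\ddot w=-w$, which contributes $4d-4$. Thus $P\mathcal Z$ is a non-degenerate critical manifold of $f$ near $Z$.

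By \eqref{virial}, the function $p\,\C+\Q$ is constant on $\mathcal Z$. The form $\Q$ is non-negative and vanishes on $\Lambda$. So the Hessian of $\Q|_{\mathcal Z}$ at a point of $\Lambda$ is the restriction of $2\Q$ to the tangent space. A null vector has the form $c+e^{ps\J}b$ and solves the linearised equation. Separating frequencies in \eqref{lin} gives $\nabla^2U(a)c=0$ and $\nabla^2V(a)b=0$. For a pair, $\nabla^2U(a)$ is invertible. So $c=0$ and the vector is tangent to $\Lambda$. Hence $Z$ is a non-degenerate critical manifold of $g|_{P\mathcal Z}$.

At our critical points, $\nabla f(z)+\mu\nabla g(z)=\Oh(\mu^2)$. Let $y$ be the point of $P\mathcal Z$ nearest to $z$. Then $z-y=\Oh(\mu)$, and so $\nabla f(z)=\nabla^2f(y)(z-y)+\Oh(\mu^2)$. The first term is normal to $P\mathcal Z$. Projecting the equation on the tangent space at $y$ gives $\nabla(g|_{P\mathcal Z})(y)=\Oh(\mu)$. Therefore $\dist(y,Z)=\Oh(\mu)$.
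\end{proof}

\begin{corollary}\label{pair}
Let $\alpha\ge1$ and $d\ge1$, and let $K_0$ be an essential central set. Any one of the bodies can be replaced by a pair of arbitrary mass ratio, prograde or retrograde, for all small $\eps$. The pair satisfies $x_1(s)=e^{\pm s\J}a_1+\Oh(\eps^{(\alpha+1)/2})$. If $K_0$ is the orbit of a non-degenerate configuration, then $u=a_0+\Oh(\eps^2)$.
\end{corollary}

\begin{proof}
The central configurations of two bodies form one orbit, which is non-degenerate by Lemma \ref{collinear}. Apply Theorem \ref{main} and Proposition \ref{rate}.
\end{proof}

For $d\geq2$ the orientation of the pair is found by the variational argument. It is not prescribed by a symmetry, as it is in \cite{FG1}.

\subsection{A central configuration that cannot be cabled}

\begin{theorem}\label{counter}
Let $\alpha=2$, $d=1$, $n=4$ and $n_0=1$. There are positive masses $M_1,\dots,M_4$ and a central configuration $a$, whose orbit is a central set, with the following property. Split $M_1$ in any way, and take any $p\ne0$ and any non-zero $b\in\E_1$. Then there is no sequence of solutions \eqref{ansatz} with $\nu\to\infty$ such that $u\to a$ and $x_1\to e^{ps\J}b$ uniformly.
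\end{theorem}

\begin{proof}
\emph{Step 1: the averaged equation.} Suppose that such a sequence exists for some $a$, and put $\bar u=\int u$. The non-constant modes of \eqref{ELu} give $u-\bar u=\Oh(\mu^2)=\Oh(\eps^3)$. The Laplacian of $1/r$ in the plane is $r^{-3}$, so for a constant configuration $y$ with mutual distances $r_{ij}$,
\[
\int R(0,y,e^{ps\J}b)=\tfrac14|b|^2\sum_{j\ge2}M_jr_{1j}^{-3}.
\]
The mean value of \eqref{ELu} therefore gives
\begin{equation}\label{avg}
\nabla\Big(V_0+\sigma M_1\sum_{j\ge2}M_jr_{1j}^{-3}\Big)(\bar u)=o(\sigma),\qquad \sigma=\frac{\eps^2|b|^2}{4M_1}>0 .
\end{equation}

Take masses proportional to $(2\beta,1,1,\eta)$ with sum $1$. Then $|y|^2=\sum_{i<j}M_iM_jr_{ij}^2$. Put $\psi_\sigma(r)=\frac12r^2+r^{-1}+\sigma r^{-3}$. The function in \eqref{avg} is a positive multiple of
\[
W=2\beta\big(\psi_\sigma(r_{12})+\psi_\sigma(r_{13})\big)+\psi_0(r_{23})+\eta\,W_4,\qquad W_4=2\beta\psi_\sigma(r_{14})+\psi_0(r_{24})+\psi_0(r_{34}).
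\]
As coordinates modulo rotations we use $r_{12},r_{13},r_{23}$ and the position $(X,Y)$ of body $4$. Here bodies $2$ and $3$ are placed at $(\mp r_{23}/2,0)$, and body $1$ is in the upper half-plane. For $\eta>0$ the critical points of $W$ are the zeros of
\[
G=(G_1,\dots,G_5)=(\partial_{r_{12}}W,\ \partial_{r_{13}}W,\ \partial_{r_{23}}W,\ \partial_XW_4,\ \partial_YW_4).
\]
The map $G$ is analytic up to $\eta=0$.

\emph{Step 2: the case $\eta=0$.} The first four equations are solved by
\[
r_{12}=r_{13}=1+\sigma+\Oh(\sigma^2),\qquad r_{23}=1,\qquad X=0 .
\]
The height of the triangle is then $H+\sigma/H+\Oh(\sigma^2)$, where $H=\sqrt3/2$. For $0<Y<H$, write $r=r_{14}$, which is this height minus $Y$. The last equation becomes
\begin{equation}\label{fold}
\tfrac12G_5=\beta\,(r^{-2}-r+3\sigma r^{-4})-Y\big((Y^2+\tfrac14)^{-3/2}-1\big)=0 .
\end{equation}
For $\sigma=0$ it defines an analytic function $\beta=\beta_0(Y)>0$ on $(0,H)$, which tends to $0$ at both ends. Let $Y_0$ be a point where $\beta_0$ is maximal. By analyticity it is a strict local maximum. The derivative in $\sigma$ of the coefficient of $\beta$ in \eqref{fold} is, at $\sigma=0$,
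\begin{equation}\label{sign}
3r^{-4}-\frac{2r^{-3}+1}{H}>0 ,
\end{equation}
because $r<H<1$.

\emph{Step 3: small $\eta$.} Consider the zero of $G$ with $Y=Y_0$ and $\eta=\sigma=0$. There $\partial_Y^2W_4=0$, since $\beta_0'(Y_0)=0$. The Laplacian of $\psi_0$ is $2+r^{-3}>0$, so $\partial_X^2W_4>0$. The Jacobian of $G$ with respect to $(r_{12},r_{13},r_{23},X,\beta)$ is triangular at this point. Its diagonal entries are $6\beta$, $6\beta$, $3$, $\partial_X^2W_4$ and $2(r^{-2}-r)$, all positive. So near this point, for small $e\in\R^5$, the equation $G=e$ determines these five variables as analytic functions of $(Y,\eta,\sigma,e)$. In particular
\[
\beta=B(Y,\eta,\sigma,e),\qquad B(Y,0,0,0)=\beta_0(Y).
\]
By \eqref{fold} and \eqref{sign}, there is $c>0$ such that $\partial_\sigma B\le-c$ near $(Y_0,0,0,0)$.

Fix a short closed interval $I$ centered at $Y_0$, and then a small $\eta>0$. The function $B(\cdot,\eta,0,0)$ is not constant, and it attains its maximum $\beta_*$ over $I$ at an interior point $Y_*$. This point gives a central configuration $a$ for the masses proportional to $(2\beta_*,1,1,\eta)$. Its orbit is isolated, because the level sets of a non-constant analytic function of one variable are discrete.

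Suppose that a sequence as in the statement exists for this $a$. By \eqref{avg}, the coordinates of $\bar u$ satisfy $G=e$ with $e=o(\sigma)$, and $Y\to Y_*$. For large $\nu$ we obtain
\[
\beta_*=B(Y,\eta,\sigma,e)\le B(Y,\eta,0,0)-c\sigma+o(\sigma)<\beta_* ,
\]
which is a contradiction.
\end{proof}

Thus Theorem \ref{main} and Corollary \ref{pair} become false if $K_0$ is only assumed to be a central set.

\end{document}
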